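\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Rozansky-Witten Theory, the Fundamental Group of a Surface,
and Asymptotic Faithfulness.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
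\maketitle

\begin{abstract}
Let $X$ be a compact hyper-K\"ahler manifold. The LMO invariant, evaluated in the
Rozansky-Witten weight system, makes the Torelli group act on the state space
$H^*(X,(\Lambda^*T)^{\otimes g})$. For Hilbert schemes of K3 surfaces and for
generalized Kummer varieties, we prove that these representations are asymptotically
faithful. They determine the outer action on any given nilpotent quotient of the
surface group, once $\dim X$ exceeds a bound independent of the genus. Every
unipotent representation of the Torelli group that kills a Johnson subgroup occurs
as a subquotient, for some compact $X$. The geometric input is that the weight
systems of these manifolds are stably injective on diagrams with at most one loop.
\end{abstract}

\tableofcontents

\section{Introduction}

Rozansky and Witten \cite{RW} proposed a 3-dimensional topological field theory for
each compact hyper-K\"ahler manifold $X$. If $T$ is the holomorphic tangent bundle,
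the space of states on a closed surface $\Sigma_g$ of genus $g$ is
\begin{equation}\label{states}
\cH_g(X)=\bigoplus_{q,l}H^q\big(X,\Lambda^l(T^{\oplus g})\big).
\end{equation}
Habegger and Thompson \cite{HT} argued that the invariants of this theory should be
obtained by applying a weight system $W_X$ to the universal invariant $Z^{LMO}$ of
\cite{LMO}. This point of view was extended to manifolds with boundary by Sawon
\cite{S} and Roberts \cite{R}. We adopt it as a definition, using the LMO functor of
\cite{CHM}.

One aim of \cite{HT} was to connect these invariants with the fundamental group. Two
difficulties are visible in that paper. First, $Z^{LMO}(M)=1$ when $b_1(M)>3$, so for
$g\ge2$ the partition function says nothing about the mapping torus of an element of
the Torelli group. Second, compact hyper-K\"ahler manifolds are scarce, and it is not
clear how much information survives their weight systems. Only two infinite series
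of irreducible ones are known \cite{Be}: the Hilbert schemes $S^{[n]}$ of a K3 surface
$S$, and the generalized Kummer varieties $K_n$. Both have complex dimension $2n$.

We show that either series suffices to recover the nilpotent quotients of the
fundamental group, provided one looks at vectors and operators in place of partition
functions.

\begin{theorem}\label{one}
Let $l\ge2$, and let $X=S^{[n]}$ or $K_n$, with $n\ge 2l^2$.

(i) $W_X$ is injective on the space of connected diagrams with $l$ ordered legs and
at most one loop.

(ii) The vector in $\cH_g(X)$ associated to a framed $g$-component string link
determines all its Milnor invariants of length at most $l$.
\end{theorem}

Let $\Sigma_{g,1}$ be $\Sigma_g$ with an open disc removed, and let
$\cI_{g,1}\to\cI_g$ be the resulting surjection of Torelli groups. Put
$\pi=\pi_1(\Sigma_g)$, with lower central series
$\pi=\Gamma_1\supset\Gamma_2\supset\cdots$, and let $\fp_k$ be the rational Malcev
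Lie algebra of $\pi/\Gamma_{k+1}$. The Johnson subgroup $J_g(k)$ is the kernel of
$\cI_g\to\Out(\pi/\Gamma_{k+1})$.

A homology cylinder $C$ over $\Sigma_{g,1}$, for instance the mapping cylinder of an
element of $\cI_{g,1}$, has two invariants. One is classical: its outer action
$o_k(C)\in\Out(\fp_k)$. The other is the Rozansky-Witten operator $\rho_X(C)$ on
$\cH_g(X)$, which is defined in section~\ref{def}. Our main result is that the second
determines the first.

\begin{theorem}\label{two}
Let $g,k\ge2$, and let $X=S^{[n]}$ or $K_n$, with $n\ge 8(k+1)^6$.

(i) If $\rho_X(C)=c\,\rho_X(C')$ for some $c\in H^*(X,\cO_X)$, then
$o_k(C)=o_k(C')$.

(ii) The kernel of $\rho_X$ on $\cI_{g,1}$ maps into $J_g(k)$. Consequently, if
$\varphi\in\cI_{g,1}$ is non-trivial on the closed surface, then $\rho_X(\varphi)$
has infinite order for all large $n$.

(iii) Every finite dimensional complex unipotent representation of $\cI_g/J_g(k)$ is,
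as a representation of $\cI_{g,1}$, a subquotient of $\cH_g(X^m)$ for some $m$.
\end{theorem}

The factor $c$ in (i) allows for any change of normalization by closed diagrams, such
as a framing correction. Part (ii) is a Rozansky-Witten counterpart of the asymptotic
faithfulness of the quantum group representations, due to Andersen \cite{A} and to
Freedman, Walker and Wang \cite{FWW}. We know of no earlier faithfulness result for
$\rho_X$.

The closest earlier results concern the universal invariants, before any weight
system is applied. Habegger and Masbaum \cite{HM} identified the tree part of the
Kontsevich integral with the Milnor invariants. Massuyeau \cite{Ma} identified the
tree part of the LMO invariant of a homology cylinder with its action on the Malcev
Lie algebra. We use both results, and we add two things. The first is that trees do
not vanish in the cohomology of a compact $X$. This is proved in
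section~\ref{geom}, by restriction to a Grassmannian. The second is a description of
the trees which can act as zero on $\cH_g(X)$. This is obtained in section~\ref{alg},
from the geometry of a moment map. Section~\ref{proof} assembles the proof, and
section~\ref{end} says what is left open.

\section{The Operators $\rho_X(C)$.}\label{def}

A diagram is a vertex-oriented uni-trivalent graph, and its univalent vertices are
called legs. Diagrams are taken with complex coefficients, modulo the AS and IHX
relations. A connected diagram with $v$ trivalent vertices and $l$ legs has
\begin{equation}\label{loops}
(v-l+2)/2
\end{equation}
loops.

We recall the weight system of a holomorphic symplectic manifold $(X,\sigma)$, in the
form given by Kapranov \cite{Ka} and by Roberts and Willerton \cite{RoW} (see also
\cite{Ko2}). The Atiyah class of $T$ makes $\fg=T[-1]$ a Lie algebra in the derived
category of $X$. The Atiyah class of any holomorphic vector bundle makes that bundle a
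$\fg$-module. Up to an even shift, $\sigma$ is an invariant non-degenerate symmetric
form on $\fg$. Hence a diagram $D$ with $v$ trivalent vertices and $l$ ordered legs
has a value
\[
W_X(D)\in H^v(X,T^{\otimes l}),
\]
and the gluing of legs corresponds to contraction with $\sigma$. The factors $T$ are
odd for the purpose of signs. We use $\sigma$ to identify $T$ with the cotangent
bundle $\Omega_X$.

The space (\ref{states}) is the cohomology of the symmetric algebra of
$\fg^{\oplus g}$, that is, of the algebra of polynomial functions in variables
$x_1,\dots,x_g\in\fg$. It is a finite dimensional graded commutative ring. Let $D$ be
a diagram with legs labelled by the letters $x_1,\dots,x_g,y_1,\dots,y_g$. Reading
$y_i$ as $\partial/\partial x_i$, and performing all differentiations before all
multiplications, we obtain an even operator $\widehat D$ on $\cH_g(X)$. It raises $q$
by the number of trivalent vertices of $D$. The Leibniz rule gives
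\[
\widehat D\,\widehat E=\widehat{D\star E},
\]
where $D\star E$ is the sum of all ways of gluing some $y_i$-legs of $D$ to
$x_i$-legs of $E$, for $1\le i\le g$. The vector $\widehat D(1)$ is zero if $D$ has a
$y$-leg. Otherwise it is the image of $W_X(D)$ in $\cH_g(X)$.

The vector of a string link, in theorem~\ref{one}, is $\widehat Z(1)$. Here $Z$ is the
Kontsevich integral, written by the Poincar\'e-Birkhoff-Witt isomorphism as a series
of diagrams with legs labelled $x_1,\dots,x_g$.

Let $A^c_g$ be the space of connected labelled diagrams with $v\ge1$, graded by $v$
and completed. It is a Lie algebra under the commutator of $\star$. Let $L$ be the
free Lie algebra on the $x_i$ and $y_i$, and put $\omega=\sum_i[x_i,y_i]$. For a
labelled tree $D$, let $\partial D/\partial x_i\in L$ be the sum, over the $x_i$-legs,
of the bracket obtained by taking that leg as the root. Define
$\partial D/\partial y_i$ in the same way. Then
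\[
\delta(D)\,x_i=\partial D/\partial y_i,\qquad
\delta(D)\,y_i=-\partial D/\partial x_i
\]
defines a derivation of $L$ which kills $\omega$ and raises degree by $v$. We set
$\delta=0$ on connected diagrams with a loop. This makes $\delta$ a Lie algebra
homomorphism on $A^c_g$.

The proofs rely on the following published results.

\medskip
1) \cite[section 8]{CHM}, \cite{HaM}. The LMO functor assigns to each homology
cylinder $C$ over $\Sigma_{g,1}$ an element $z(C)\in A_g^c$, such that
$C\mapsto\exp_\star z(C)$ is a homomorphism of monoids. (The labels $x_i,y_i$ are
written $i^-,i^+$ in \cite{CHM}.) We define
\[
\rho_X(C)=\exp\widehat{z(C)} .
\]
The sums are finite, since $H^q$ vanishes for $q>\dim_\C X$.

\medskip
2) \cite[section 5]{Ma}. The Malcev Lie algebra of $\pi_1(\Sigma_{g,1})$ can be
identified with the completion of $L$, so that the logarithm of the boundary curve is
$\pm\omega$ and every homology cylinder $C$ acts by $\exp\delta(z(C))$. Thus $\fp_k$ is
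the quotient of $\fp=L/(\omega)$ by the terms of degree $>k$, and $o_k(C)$ is the class
of $\exp\delta(z(C))$.

\medskip
3) For $g\ge2$, the groups $\pi/\Gamma_{k+1}$ are torsion free \cite{La}. The groups
$\cI_g/J_g(k)$ are torsion free, and $\bigcap_kJ_g(k)=1$ (\cite{BL}; see also
\cite{Pa}).

\medskip
4) \cite[theorem 1.2]{CB}. For $g\ge2$, the entries of the matrix
$\mu=\sum_i[x_i,y_i]$ define a reduced and irreducible subscheme of $\fgl_N^{2g}$.
This is the case of the quiver with one vertex and $g$ loops. The hypothesis of the
cited theorem is that $p(N)=1+(g-1)N^2$ exceeds $\sum p(N_j)$ for every non-trivial
partition $N=\sum N_j$, which is clear.

\medskip
5) \cite{Pr}. A polynomial map $\fgl_N^{2g}\to\fgl_N$ which commutes with conjugation
is a linear combination of words in the variables, multiplied by products of traces of
words. The traces of the non-empty cyclic words satisfy no polynomial relation of
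total degree at most $N$ in the variables.

\section{Proof of Theorem 1.}\label{geom}

\subsection{A Grassmannian in $X$}

Let $P$ be the space of homogeneous polynomials of degree $2l-1$ in two variables, so
that $\dim P=2l$. Let $Y$ be the Grassmannian of $l$-dimensional subspaces
$U\subset P$, and let $Q$ be its quotient bundle, with fibre $P/U$.

Choose local coordinates at a point $p$ of a surface, and let $\mathfrak m$ be the
maximal ideal of $p$. Then $U+\mathfrak m^{2l}$ is an ideal of colength
\[
l(2l-1)+l=2l^2 .
\]
(Such families go back to Iarrobino \cite{I}.) Adding $n-2l^2$ fixed points, distinct
from each other and from $p$, gives a holomorphic map $i\colon Y\to S^{[n]}$. The
variety $K_n$ is the fibre over $0$ of the summation map $A^{[n+1]}\to A$, for an
abelian surface $A$. In this case we add $n+1-2l^2\ge1$ such points, choosing $p$ and
these points so that the total sum is zero. We again obtain a map $i\colon Y\to X$.

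Let $V$ be the tautological bundle on $X$, whose fibre at a subscheme is its ring of
functions. The polynomials of degree less than $2l-1$, and the added points, contribute
trivial summands to $i^*V$. Hence
\begin{equation}\label{split}
i^*V=Q\oplus(\text{a trivial bundle}).
\end{equation}

\subsection{Words in the Atiyah Class}

Let $E$ be a holomorphic vector bundle on a complex manifold. Let
$\alpha_1,\dots,\alpha_m$ be copies of its Atiyah class in
$H^1(\Omega^{\oplus m}\otimes\End E)$, one for each summand $\Omega$. We multiply
them using the exterior algebra of $\Omega^{\oplus m}$. They then behave as matrices
with commuting entries. A multilinear word $w=s(1)\cdots s(m)$, with $s\in S_m$, gives
a class
\[
w_E=\alpha_{s(1)}\cdots\alpha_{s(m)}\in H^m(\Omega^{\otimes m}\otimes\End E).
\]
These classes are natural under pull-back. The trace $\tr w_E$ depends only on the
cyclic word. It is additive in short exact sequences, as one sees by computing with a
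connection that preserves the subbundle.

\begin{lemma}\label{grass}
On $Y$, the classes $w_Q$ of the $(l-1)!$ multilinear words of length $l-1$ are
linearly independent. So are the classes $\tr w_Q$ of the $(l-1)!$ multilinear cyclic
words of length $l$.
\end{lemma}

\begin{proof}
Fix a Hermitian metric on $P$, and identify $P/U$ with $U^\perp$. The tangent space of
$Y$ at $U$ is $\Hom(U,U^\perp)$. Up to a non-zero constant, the curvature of $Q$ is
$(a,\bar b)\mapsto ab^*$. So $w_Q$ is represented, up to a non-zero constant, by the
$(0,m)$-form
\[
\Phi_s(a_1,\dots,a_m;\bar b_1,\dots,\bar b_m)
=\sum_{t\in S_m}\sgn(t)\;a_{s(1)}b^*_{t(1)}\cdots a_{s(m)}b^*_{t(m)} .
\]
This form is invariant under the unitary group of $P$.

The unitary map equal to $-1$ on $U$ and to $1$ on $U^\perp$ fixes the point $U$. It
acts by $-1$ on the tangent space there, and trivially on the fibre of $\End Q$.
Therefore every invariant $(0,m-1)$-form with values in
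$\Omega_Y^{\otimes m}\otimes\End Q$, or in $\Omega_Y^{\otimes m}$, is zero. By
averaging a primitive, we see that an invariant $\bar\partial$-exact $(0,m)$-form with
these values is zero. It thus suffices to prove independence of the forms at one point.

Choose orthonormal bases $u_1,\dots,u_l$ of $U$ and $q_1,\dots,q_l$ of $U^\perp$. Put
$a_j=q_ju_j^*$ and $b_j=q_{j+1}u_j^*$, with indices modulo $l$. Then $a_jb_h^*$ is the
matrix unit $E_{j,j+1}$ if $j=h$, and is zero otherwise. On these vectors,
\[
\Phi_s=\sgn(s)\,E_{s(1),s(1)+1}\cdots E_{s(m),s(m)+1}.
\]
For $m=l-1$, this is non-zero exactly when $s$ is the identity. For $m=l$, its trace
is non-zero exactly when $s$ is a cyclic rotation. By permuting the $a_j$ we can
single out any other word, or cyclic word, in the same way.
\end{proof}

\subsection{Trees and Wheels}

By (\ref{loops}), trees and one-loop diagrams with $l$ legs are sent to different
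cohomological degrees. We may therefore treat them separately.

Taking the last leg as the root identifies the space of trees with the space of
multilinear Lie polynomials in $l-1$ letters. Suppose that $W_X$ kills the element
corresponding to a Lie polynomial $\lambda$. As $\sigma$ is non-degenerate, the
morphism $\lambda\colon\fg^{\otimes(l-1)}\to\fg$ is zero. So it acts as zero on the
module $V$. Expand $\lambda=\sum c_ww$ in associative words. The module identity gives
$\sum c_ww_V=0$. Pulling back to $Y$ and using (\ref{split}), we get $\sum c_ww_Q=0$.
By lemma~\ref{grass} all the $c_w$ vanish, and hence $\lambda=0$.

By IHX, the connected one-loop diagrams are spanned by wheels, one for each
multilinear cyclic word $w$ of length $l$. Let $\bar w$ be $(-1)^l$ times the reversed
word. By AS, $w$ and $\bar w$ give the same element. Up to a sign depending only on
$l$, its weight is $\tr w_T$.

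The tangent bundle of a Hilbert scheme of $\C^2$ is the cohomology of a monad
\[
\End V\longrightarrow(\End V)^{\oplus2}\oplus V\oplus V^*\longrightarrow\End V ,
\]
by its description as a symplectic quotient \cite[chapters 1--3]{N}. Its class in
K-theory is therefore $V+V^*$. Near $i(Y)$, our Hilbert scheme is a product of an open
subset of $(\C^2)^{[2l^2]}$ with a polydisc. Also, $K_n$ has trivial normal bundle in
$A^{[n+1]}$. So in both cases $i^*T=Q+Q^*$ in K-theory, up to trivial bundles. The
Atiyah class of $Q^*$ is minus the transpose of that of $Q$. Thus $\tr w_T$ pulls back
to
\[
\tr w_Q+\tr\bar w_Q\in H^l(Y,\Omega_Y^{\otimes l}).
\]
If $W_X$ kills the combination of wheels $\xi=\sum c_ww$, then lemma~\ref{grass} gives
$\xi+\bar\xi=0$ in the space of cyclic words. So $\xi=\frac12(\xi-\bar\xi)$, which is
zero as a combination of diagrams. This proves (i).

\subsection{Labelled Diagrams and String Links}

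Diagrams with $l$ legs labelled by $x_1,\dots,x_g$ are obtained from diagrams with
ordered legs by tensoring with $(\C^g)^{\otimes l}$ and taking $S_l$-coinvariants. The
same operation turns $H^v(X,T^{\otimes l})$ into $H^v(X,\Lambda^l(T^{\oplus g}))$. It
is exact. So (i) and (\ref{loops}) give the following.

\begin{lemma}\label{labelled}
Let $X$ be as in theorem~\ref{one}, and let $\xi$ be a series of connected diagrams
labelled by $x_1,\dots,x_g$. For $2\le l'\le l$, the part of $\xi$ with $l'$ legs and
at most one loop is determined by the component of $\widehat\xi(1)$ in
$H^*(X,\Lambda^{l'}(T^{\oplus g}))$.
\end{lemma}

The symmetrized Kontsevich integral $Z$ of a string link is the exponential, under
disjoint union, of such a series $\xi$. Thus $\widehat\xi(1)$ is the logarithm of
$\widehat Z(1)$ in the ring $\cH_g(X)$. By the lemma, $\widehat Z(1)$ determines the
trees in $\xi$ with at most $l$ legs. These determine the Milnor invariants of length
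at most $l$, by \cite{HM}. This proves (ii).\qed

\section{Diagrams which Act Trivially.}\label{alg}

Theorem~\ref{one} does not imply that a non-zero tree gives a non-zero operator, since
a morphism in the derived category may induce zero on cohomology. The next result
shows that, at tree level, only inner derivations can be lost in this way.

\begin{proposition}\label{key}
Let $g$, $k$ and $X$ be as in theorem~\ref{two}. Let $u\in A_g^c$ be homogeneous, with
$v\le k-1$ trivalent vertices. If $\widehat u$ is multiplication by an element of
$H^*(X,\cO_X)$, then $\delta(u)$ induces an inner derivation of $\fp\otimes\C$.
\end{proposition}

Put $N=k+1$, and let $\tau$ be the tree part of $u$. It has $v+2\le N$ legs. Using the
form $\langle a,b\rangle=\tr(ab)$, we may evaluate $\tau$ on $N\times N$ matrices. This
gives an invariant polynomial $\tau_N(x,y)$ on $\fgl_N^{2g}$. Every leg meets a
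trivalent vertex, so $\tau_N$ depends only on the traceless parts of its arguments.

We first show that $\tau_N$ vanishes on a family of Lagrangian submanifolds. We then
show that these fill out the locus $\mu=0$, and finally that this forces $\tau$ to be
a multiple of $\omega$.

\subsection{Vanishing on Graphs of Gradients}

Let $\mathcal F$ be the span of the trees with at most $2N^2$ legs, all labelled by
$x_1,\dots,x_g$. Trees consisting of a single edge are included.

\begin{lemma}\label{graphs}
For $F\in\mathcal F$ and $x\in\fsl_N^g$, we have $\tau_N(x,\nabla F(x))=0$. Here $F$
is regarded as a function on $\fsl_N^g$.
\end{lemma}

\begin{proof}
Since $F$ has no $y$-legs, the commutator $[u,F]$ is the sum of all ways of gluing at
least one $y$-leg of $u$ to $F$. So
\[
E=u+[u,F]+\tfrac1{2!}[[u,F],F]+\cdots
\]
is a finite sum of connected diagrams. By hypothesis $\widehat u$ commutes with
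$\widehat F$. Therefore $\widehat E=\widehat u$, and $\widehat E(1)$ lies in
$H^*(X,\cO_X)$.

Only the terms of $E$ without $y$-legs contribute to $\widehat E(1)$. Such a term is a
tree exactly when it comes from $\tau$, and each $y$-leg has been glued to a separate
copy of $F$. If there are $r$ of these legs, the $r!$ orders of gluing cancel the factor
$1/r!$. Hence the sum of these trees is $\tau(x,\partial F/\partial x)$, the result of
substituting $\partial F/\partial x_i$ for every $y_i$ in $\tau$.

Each of these trees has between $3$ and $2N^3$ legs. As $n\ge8N^6=2(2N^3)^2$,
lemma~\ref{labelled} shows that $\tau(x,\partial F/\partial x)=0$ as a combination of
diagrams. Now evaluate in $\fsl_N$, where $\partial F/\partial x$ becomes the gradient.
\end{proof}

\subsection{The Zero Locus of the Moment Map}

\begin{lemma}\label{fill}
Suppose that $x_1,\dots,x_g$ generate the Lie algebra $\fsl_N$. Then every
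$y\in\fsl_N^g$ with $\sum_i[x_i,y_i]=0$ equals $\nabla F(x)$ for some
$F\in\mathcal F$.
\end{lemma}

\begin{proof}
The vectors $\nabla F(x)$ form a linear subspace. The vectors $y$ in the statement form
the orthogonal complement of the space of vectors $([c,x_i])_i$, with $c\in\fsl_N$. So
it suffices to show that any $\eta\in\fsl_N^g$ orthogonal to all the $\nabla F(x)$ has
the form $\eta_i=[c,x_i]$.

The values at $x$ of the Lie polynomials of degree at most $s$ form a subspace, which
grows strictly with $s$ until it is all of $\fsl_N$. This has happened by $s=N^2-1$.
For a Lie polynomial $a$, write $a'$ for its derivative at $x$ in the direction $\eta$.
If $a$ and $b$ have degree at most $N^2$, then $\langle a,b\rangle$ belongs to
$\mathcal F$, and so
\[
\langle a',b(x)\rangle+\langle a(x),b'\rangle=0 .
\]
It follows that $a(x)=0$ implies $a'=0$. There is therefore a linear map
$\Delta\colon\fsl_N\to\fsl_N$ with $\Delta(a(x))=a'$ for all $a$ of degree at most
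$N^2$. In particular $\Delta x_i=\eta_i$.

Apply this to $[x_i,a]$, where $a$ has degree at most $N^2-1$. We find that
$[\Delta,\ad x_i]=\ad(\Delta x_i)$. The elements $e$ with
$[\Delta,\ad e]=\ad(\Delta e)$ form a Lie subalgebra, so $\Delta$ is a derivation of
$\fsl_N$. Every such derivation is inner, which is what we needed.
\end{proof}

By lemmas \ref{graphs} and \ref{fill}, $\tau_N$ vanishes at those points of
$\mu^{-1}(0)\subset\fgl_N^{2g}$ where the traceless parts of the $x_i$ generate
$\fsl_N$. This subset is Zariski open. It is non-empty, because $\fsl_N$ is generated
by two elements, $g\ge2$, and we may take $y=0$. By fact 4), $\tau_N$ lies in the ideal
generated by the entries of $\mu$. That is,
\begin{equation}\label{ideal}
\tau_N=\tr(\mu R)
\end{equation}
for a polynomial map $R\colon\fgl_N^{2g}\to\fgl_N$, homogeneous of degree $v$. After
averaging over the unitary group, we may assume that $R$ commutes with conjugation.

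\subsection{Cyclic Words}

The last step uses the calculus of cyclic words of Kontsevich \cite{Ko1}. The passage
from large matrices to cyclic words modulo $\omega$ is in the spirit of \cite{CBEG}.

Let $\mathcal T$ be the free associative $\C$-algebra on the $x_i$ and $y_i$. Write
$|f|$ for the class of $f\in\mathcal T$ modulo commutators. Expanding the brackets of
$\tau$ gives a combination $|f|$ of cyclic words of length $v+2$, with $\tr f=\tau_N$.
The cyclic derivatives of $|f|$ are the Lie elements $\partial\tau/\partial x_i$ and
$\partial\tau/\partial y_i$. Indeed, for any leg of a tree, its expansion can be written
as the label of that leg times the bracket rooted there.

Expand $R$ by the first part of fact 5). Then (\ref{ideal}) becomes a relation among
traces of cyclic words, of degree $v+2\le N$. By the second part of fact 5), it holds
formally, in the polynomial ring on the non-empty cyclic words. Its linear part reads
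\[
|f|=|\omega r|\qquad\text{for some } r\in\mathcal T .
\]
Now take cyclic derivatives. The terms in which $r$ is differentiated still contain
$\omega$. So, modulo the two-sided ideal $(\omega)$,
\[
\partial\tau/\partial y_i\equiv[r,x_i],\qquad
\partial\tau/\partial x_i\equiv[y_i,r].
\]
Thus $\delta(u)$ acts on $\fp\otimes\C$ as the commutator with $r$ in the enveloping
algebra $\mathcal T/(\omega)$.

The Poincar\'e-Birkhoff-Witt theorem provides a projection $\varepsilon$ of this
enveloping algebra onto $\fp\otimes\C$ which commutes with the adjoint action. For
$a\in\fp$ we obtain
\[
\delta(u)a=\varepsilon([r,a])=[\varepsilon(r),a].
\]
This proves proposition~\ref{key}.\qed

\section{Proof of Theorem 2.}\label{proof}

Let $\fa$ be the quotient of $A_g^c$ by the diagrams with more than $2n$ trivalent
vertices. It is a finite dimensional nilpotent Lie algebra. It acts on $\cH_g(X)$ by
$u\mapsto\widehat u$, and on $\fp_k\otimes\C$ through $\delta$.

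Suppose that $u\in\fa$, and that $\widehat u$ is multiplication by an element of
$H^*(X,\cO_X)$. The same is then true of each homogeneous part $u_v$, since
$\widehat u_v$ is the part of $\widehat u$ which raises $q$ by $v$. If $v\le k-1$, then
$\delta(u_v)$ is inner, by proposition~\ref{key}. If $v\ge k$, then $\delta(u_v)$ is
zero on $\fp_k$. Hence
\begin{equation}\label{main}
\widehat u\in H^*(X,\cO_X)\quad\Longrightarrow\quad
\delta(u)\text{ is an inner derivation of }\fp_k\otimes\C .
\end{equation}

\medskip\noindent
{\it Part (i).} Define $u\in\fa$ by $\exp u=\exp z(C)\exp(-z(C'))$. By hypothesis,
$\exp\widehat u$ is multiplication by $c$. So $\widehat u$ is multiplication by
$\log c$, and $\delta(u)$ is inner by (\ref{main}). By fact 2), $\delta(u)$ is the
logarithm of a unipotent automorphism of $\fp_k$ defined over $\Q$. It is therefore
inner over $\Q$. This says that $o_k(C)=o_k(C')$.

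\medskip\noindent
{\it Part (ii).} We first check that $o_k$ is injective on $\cI_g/J_g(k)$. If
$o_k(\varphi)=1$, then $\varphi$ acts on the torsion free group $\pi/\Gamma_{k+1}$ as
conjugation by an element of its rational Malcev completion. Some positive power of
this element lies in $\pi/\Gamma_{k+1}$. So some positive power of $\varphi$ lies in
$J_g(k)$, and by fact 3) so does $\varphi$.

The first statement of (ii) now follows from (i). Suppose that $\varphi$ has
non-trivial image in $\cI_g$. By fact 3), this image lies outside some $J_g(k)$. Then
$\rho_X(\varphi)\ne1$ whenever $n\ge8(k+1)^6$. A unipotent operator other than the
identity has infinite order.

\medskip\noindent
{\it Part (iii).} Write $\cH=\cH_g(X)$. Let $G\subset GL(\cH)$ and
$G'\subset\Out(\fp_k\otimes\C)$ be the Zariski closures of the two images of
$\cI_{g,1}$. Both are unipotent. By (\ref{main}), the outer action of $\fa$ on
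$\fp_k\otimes\C$ factors through the image of $\fa$ in $\End\cH$. Exponentiating gives
a morphism of algebraic groups $G\to G'$, which takes $\rho_X(\varphi)$ to
$o_k(\varphi)$.

The image of $o_k$ on $\cI_{g,1}$ is $\cI_g/J_g(k)$, as we have just seen. It consists
of rational points. It is finitely generated, being a subgroup of the finitely
generated nilpotent group of outer automorphisms of $\pi/\Gamma_{k+1}$ that act
trivially on $\pi/\Gamma_2$. By Malcev's theory, each of its unipotent representations
extends to an algebraic representation $M$ of $G'$. We regard $M$ as a representation
of $G$.

Now $M$ embeds in a finite sum of copies of the coordinate ring of $G$. Since $G$ is
unipotent, this ring is generated by the matrix coefficients of $\cH$. So $M$ is a
subquotient of a finite sum of tensor powers of $\cH$. The part of $\cH$ with $q=2n$ is
fixed by $G$. It has dimension at least two, as $\cO_X$ is a direct summand of both
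$\Lambda^0T$ and $\Lambda^2T$. It follows that any finite sum of tensor powers of $\cH$
embeds in a single power $\cH^{\otimes m}$.

Finally, $\cH_g(X^m)=\cH^{\otimes m}$ by the K\"unneth formula. The Lie algebra $\fg$
of $X^m$ is the orthogonal direct sum of those of the factors. A connected diagram
therefore acts on $\cH^{\otimes m}$ by the sum of its actions on the $m$ factors. Hence
$\rho_{X^m}=\rho_X^{\otimes m}$, which proves (iii).\qed

\section{On the Relationship with [HT]}\label{end}

For $g\ge2$, the mapping torus of an element $\varphi$ of $\cI_g$ has first Betti
number $2g+1>3$. Its LMO invariant is trivial, by theorem 1 of \cite{HT}. This agrees
with the fact that the operators $\rho_X$ are unipotent, so that their supertraces do
not depend on $\varphi$. Theorem~\ref{two} shows that the loss occurs only when the
trace is taken. The operators themselves, for the two known series of $X$, determine
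$\varphi$.

One cannot avoid letting $n$ grow. Since $\rho_X(\varphi)-1$ raises $q$, the
representation $\rho_X$ kills the $(2n+1)$-st term of the lower central series of
$\cI_{g,1}$, for any $X$ of dimension $2n$. We have not tried to optimize the bound
$8(k+1)^6$.

Several questions are not settled here. Theorem~\ref{one} says nothing about diagrams
with two or more loops, and all closed trivalent diagrams are of this kind. In
particular, we do not decide whether $Z^{LMO}$ distinguishes $S^3$ from all other
homology spheres, and we do not address the conjecture of \cite{HT} on generalized
Casson invariants. The only special feature of $X$ used in the proof of
theorem~\ref{two} is the pair $(i,V)$ satisfying (\ref{split}). We do not know whether
the conclusion holds for every irreducible hyper-K\"ahler manifold of large dimension.

\end{document}
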